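\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{\mathcal N}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Wick polynomials and Gaussian mixtures]{Wick polynomials and an
Alexander--Hirschowitz theorem for Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We regard the moments of a Gaussian law as an element of the convolution group
of the polynomial Hopf algebra. Tangent spaces to the Gaussian moment variety
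then become triple points for Wick-deformed products. We prove that, for all
but finitely many pairs $(n,d)$ with $d\geq5$, the moments of order at most $d$
of Gaussian mixtures on $\R^n$ form a variety of the expected dimension,
whatever the number of components. The bound $d\geq5$ is sharp. If moreover
$d\geq9$, a general mixture is determined by these moments as soon as they
outnumber its parameters.
\end{abstract}

\maketitle

\section{Introduction}

The method of moments was introduced by Pearson \cite{Pe} in order to separate
two Gaussian populations. Its first question is how many moments are needed. A
count of parameters gives a lower bound, and one would like to know when this
bound is attained. For mixtures of Dirac masses the answer is the theorem of
Alexander and Hirschowitz \cite{AH95}: from the third order on, the moments
form a variety of the expected dimension, with four exceptions.

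Am\'endola, Faug\`ere and Sturmfels \cite{AFS} introduced the corresponding
varieties for Gaussian laws, and Am\'endola, Ranestad and Sturmfels \cite{ARS}
took up the problem of finding a Gaussian analogue of the
Alexander--Hirschowitz theorem. They solved it on the real line. In several
variables they found that the parameter count can be wrong at orders three and
four. Identifiability of multivariate mixtures has since been proved in various
ranges \cite{LAR,BCMO,Bl}. The closest result is due to Blomenhofer and
Casarotti \cite{BC}, who work with the moments of a single order $d\geq5$.
They obtain the expected dimension unless the number of components lies in an
interval around the critical value, of length about $n^2$ in dimension $n$. For
the separate question of estimation rates we refer to \cite{NW}.

In this article we treat the varieties of \cite{AFS,ARS} for every number of
components, including the critical ones. We describe tangent spaces in the language of
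Ebrahimi-Fard, Patras, Tapia and Zambotti \cite{EPTZ}. The moments of a law form
an invertible functional on the Hopf algebra of polynomials, convolution with
its inverse is the Wick map, and this map deforms the product. We observe that
the tangent space at a Gaussian law is the annihilator of the cube of the
augmentation ideal of the deformed algebra. Since the Wick map stays invertible
when the covariance vanishes, these tangent spaces specialize, with no loss of
dimension, to ordinary triple points. Most of the paper is devoted to the
resulting interpolation problem, which has to be solved uniformly in $n$.

\subsection{Gaussian moment varieties}

Throughout the paper $n\geq2$ and
\[
 N:=\binom{n+d}{d},\qquad m:=\binom{n+2}{2}.
\]
Let $X=X_{n,d}\subset\PP^{N-1}$ be the Zariski closure of the set of moment
vectors, of orders $0$ to $d$, of Gaussian laws on $\R^n$. The moment vectors
of mixtures with $k$ components are Zariski dense in the secant variety
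$\Sec_kX$, the closure of the union of the spans of $k$ points of $X$. Such a
mixture has $km-1$ parameters, and there are $N-1$ non-trivial moments.

\begin{theorem}[Dimension]\label{thm:dim}
There is an absolute constant $C_0$ such that, if $d\geq5$ and $n+d\geq C_0$,
then for all $k\geq1$
\[
 \dim\Sec_kX_{n,d}=\min(km,N)-1.
\]
\end{theorem}

Thus the moment equations of a general mixture have finitely many solutions
exactly when $km\leq N$. At order four the formula fails for every $n\geq8$,
see Remark \ref{rem:four}.

\begin{theorem}[Identifiability]\label{thm:id}
Let $d\geq5$ and $n+d\geq C_0$. Suppose that $(k+1)m\leq N$, or that $d\geq9$
and $km<N$. Then, for all weights, means and covariances outside a proper
algebraic subset, no other mixture of at most $k$ Gaussian laws has the same
moments up to order $d$.
\end{theorem}

These results fall short of a complete classification in three respects. We do
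not compute $C_0$ or examine the finitely many pairs below it. We do not
determine the dimensions for $d\leq4$. For $5\leq d\leq8$, uniqueness remains
open for at most one value of $k$ with $km<N$.

\subsection{Deformation of triple points}

A polynomial has a \emph{triple point} at $\xi$ if it vanishes there together
with its derivatives of orders one and two. Theorem \ref{thm:dim} will follow
from

\begin{theorem}\label{thm:triple}
If $d\geq5$ and $n+d\geq C_0$, then $k$ general triple points of $\PP^n$ impose
$\min(km,N)$ independent conditions on forms of degree $d$.
\end{theorem}

For $d$ larger than a bound depending on $n$, this is a case of the asymptotic
theorem of \cite{AH00}. What is new is the uniformity in $n$, down to $d=5$.

The proof splits the space of forms into two halves by a toric degeneration, of
the kind used in \cite{Dr,CDM}. Most triple points fall into one half. A few are
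kept on the wall between the halves, where they leave a small part of their
conditions on one side and the rest on the other. This imitates the differential
Horace method of \cite{AH00}. Within each half we use the stationarity argument
of Nenashev \cite{Ne} and Blomenhofer--Casarotti \cite{BC}, which has its origin
in \cite{Ad} and was combined with the Horace method in \cite{Ba}. That argument
always leaves a remainder. Here each half removes its remainder with the small
parts received from the other, so that no induction on $n$ or $d$ is needed.

\subsection{Organisation of the paper}

Section \ref{sec:wick} describes tangent spaces in terms of Wick polynomials.
Section \ref{sec:transl} extends the stationarity argument to several families
of subspaces in a reducible representation. The degeneration is constructed in
Section \ref{sec:deform}, and Section \ref{sec:sub} contains the estimates it
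requires. Theorems \ref{thm:triple} and \ref{thm:dim} are proved in Section
\ref{sec:rank}, and Theorem \ref{thm:id} in Section \ref{sec:id}.

\medskip
We work over $\C$, and \emph{general} means belonging to a suitable non-empty
Zariski open set. Positive weights, real means and positive definite covariances
are Zariski dense among complex parameters, so that statements on general
parameters apply to almost all genuine mixtures.

\section{From mixtures to Wick polynomials}\label{sec:wick}

We first recall the part of \cite{EPTZ} that we need.

\subsection{The convolution group}

Let $H:=\C[x_1,\dots,x_n]$, with coproduct $\Delta g(x,y):=g(x+y)$ and
augmentation ideal $\mathfrak m:=(x_1,\dots,x_n)$. The convolution of two
functionals is $\alpha\star\beta:=(\alpha\otimes\beta)\Delta$. The functionals
$\gamma$ with $\gamma(1)=1$ form a group, which acts on $H$ through the linear
automorphisms $\phi_\gamma:=(\gamma\otimes\id)\Delta$. By definition
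\begin{equation}\label{eq:adj}
 (\gamma\star\alpha)(g)=\alpha(\phi_\gamma g).
\end{equation}
The Wick map of $\gamma$ is $W_\gamma:=\phi_\gamma^{-1}=\phi_{\gamma^{-1}}$.
It is an isomorphism from $H$ onto the same space with the deformed product
\[
 g\cdot_\gamma g':=W_\gamma(\phi_\gamma g\,\phi_\gamma g'),
\]
whose counit is $\gamma$ and whose augmentation ideal is $W_\gamma(\mathfrak m)$.

The polynomials of degree at most $d$ form a sub-coalgebra $H_d$, stable under
all these maps. Writing $t^\beta$ for the functional $g\mapsto\partial^\beta g(0)$
identifies $(H_d^*,\star)$ with $\C[t_1,\dots,t_n]/(t_1,\dots,t_n)^{d+1}$. Let
$J\subset H_d^*$ be the space of polynomials of degree at most two in $t$, and
let $J_0\subset J$ consist of those without constant term. Then $\dim J=m$.

Moments and cumulants are related by $\gamma=\exp^\star\kappa$, and a Gaussian
law has $\kappa\in J_0$. Hence $X$ is the projective closure of the subgroup
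$\CN:=\exp^\star(J_0)$, which is isomorphic to $J_0$ as a variety. This subgroup
contains the Dirac masses $\delta_\xi$, $\xi\in\C^n$. In particular $X$ spans
$\PP^{N-1}$.

\subsection{Tangent spaces as deformed ideals}

\begin{proposition}\label{prop:tangent}
The affine tangent space to $X$ at $\gamma\in\CN$ is $\gamma\star J$, and its
annihilator is $H_d\cap W_\gamma(\mathfrak m^3)$. Moreover, Theorem
\ref{thm:triple} implies Theorem \ref{thm:dim}.
\end{proposition}

\begin{proof}
As $\star$ is commutative, the differential of
$(w,\kappa)\mapsto w\exp^\star\kappa$ at $w\neq0$ has image $\gamma\star J$. By
\eqref{eq:adj}, this space annihilates $g$ if and only if
$\phi_\gamma g\in\mathfrak m^3$.

Differentiating $\sum_iw_i\gamma_i$ shows that $1+\dim\Sec_kX$ is the general,
hence the largest, value of $\dim\sum_i\gamma_i\star J$ on $\CN^k$. It is at
most $\min(km,N)$. For $\gamma=\delta_\xi$ the map $\phi_\gamma$ is a
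translation, and $\gamma\star J$ is the space of conditions imposed by a triple
point at $\xi$. Theorem \ref{thm:triple} therefore gives the opposite
inequality.
\end{proof}

In other words, Theorem \ref{thm:dim} says that the spans of the Wick monomials
of degrees $3$ to $d$ of $k$ general Gaussian laws intersect in the smallest
possible dimension.

\begin{remark}\label{rem:four}
The defect at order four found in \cite{ARS} is explained by a Koszul relation.
Let $d=4$ and $k=n+3$. There are independent vectors $b,c\in\C^k$ such that
$\alpha:=\sum b_i\gamma_i$ and $\beta:=\sum c_i\gamma_i$ have no terms of degree
$0$ or $1$. Their quadratic parts $\alpha_2,\beta_2$ are non-zero in general, and
\[
 \sum_i\gamma_i\star(b_i\beta_2-c_i\alpha_2)
 =\alpha\star\beta_2-\beta\star\alpha_2=0\quad\text{in }H_4^*.
\]
So the tangent spaces are dependent, although $km\leq N$ for $n\geq8$.
\end{remark}

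If $g$ is annihilated by $\gamma\star J$, then the function
$\kappa\mapsto(\gamma\star\exp^\star\kappa)(g)$ on $J_0$ vanishes with its
differential at $0$. Its Hessian is the bilinear form
\[
 B_{\gamma,g}(\alpha,\beta):=(\gamma\star\alpha\star\beta)(g),
 \qquad\alpha,\beta\in J_0.
\]

\begin{lemma}\label{lem:hess}
Let $d\geq4$. The map $\gamma\mapsto\gamma\star J$ is injective on $\CN$. The
form $B_{\delta_\xi,g}$ depends only on the derivatives of $g$ of orders three
and four at $\xi$, and it is non-degenerate when these are general.
\end{lemma}

\begin{proof}
If $v\in\CN$ and $v\star J=J$, then $v\in J$ and $v\star t_1^2\in J$. Since
$d\geq4$, this forces $v=1$, which proves injectivity.

We have $B_{\delta_\xi,g}(t^\beta,t^{\beta'})=\partial^{\beta+\beta'}g(\xi)$.
Let the fourth derivatives be the fourth moments of the standard Gaussian law,
let $\partial_i^3g(\xi)=1$, and let the other third derivatives vanish. With
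respect to linear and quadratic monomials the matrix is
$\left(\begin{smallmatrix}0&A\\A^{\mathsf T}&D\end{smallmatrix}\right)$, where
$D$ is positive definite and $A$ is real of rank $n$. Its Schur complement
$-AD^{-1}A^{\mathsf T}$ is invertible.
\end{proof}

\section{General translates of subspaces}\label{sec:transl}

Let a connected algebraic group $G$ act linearly on a finite-dimensional space
$F$. Fix subspaces $T_\alpha\subset F^*$ of dimensions $m_\alpha$, finite in
number, and an integer $M\geq\sum_\alpha m_\alpha$. We call them \emph{types}.
For $T\subset F^*$ and $F'\subset F$, we write $\rk(T|F')$ for the dimension of
the image of $T$ in the dual of $F'$.

\begin{definition}
A \emph{configuration} with multiplicities $\bk=(k_\alpha)$ consists of
$k_\alpha$ general $G$-translates of each $T_\alpha$. We write $\Sigma(\bk)$ for
the sum of its members, $Z(\bk)\subset F$ for the annihilator of $\Sigma(\bk)$,
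and $|\bk|:=\sum k_\alpha m_\alpha$. We call $\bk$ \emph{free} if
$\dim\Sigma(\bk)=|\bk|$. For an integer $j$, the multiplicities $\bk+j$ are
obtained by adding $j$ to every $k_\alpha$.
\end{definition}

The next lemma is the argument of \cite{Ne,BC}.

\begin{lemma}\label{lem:stat}
Let $T\subset F^*$ be a subspace such that $T\cap\Sigma(\bk)$ and
$T\cap\Sigma(\bk+1)$ have the same dimension. Then $I:=T\cap\Sigma(\bk)$ does
not depend on the general configuration, and $\Sigma(\bk)$ contains the
submodule generated by $I$.
\end{lemma}

\begin{proof}
Take a configuration with multiplicities $\bk+1$ and remove one member of each
type. The intersection with $T$ is unchanged, whichever members are removed.
Hence $T\cap\Sigma(\bk)$ is unchanged when one member is replaced by another
general translate. As a rational function of the translating elements, it is
thus constant in each variable, and so it is constant. Translating the whole
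configuration shows that, for each $h\in G$, a general $\Sigma(\bk)$ contains
$hI$. Finitely many of the $hI$ span the submodule generated by $I$.
\end{proof}

\begin{proposition}\label{prop:A}
Suppose that a general translate of a subspace $T\subset F^*$ has non-zero
intersection with $\Sigma(\bk)$. Then there is a submodule $F'\subset F$ with
\[
 \rk(T|F')<\dim T,\qquad Z(\bk+\dim T)\subset F'.
\]
\end{proposition}

\begin{proof}
The hypothesis means that $T\cap\Sigma(\bk)\neq0$. The numbers
$\dim(T\cap\Sigma(\bk+j))$ are non-decreasing in $j$ and lie between $1$ and
$\dim T$. So Lemma \ref{lem:stat} applies to $\bk+j$ for some $j<\dim T$. It
gives a submodule $E\subset\Sigma(\bk+j)$ with $E\cap T\neq0$, and we take for
$F'$ the annihilator of $E$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $F'\subset F$ be a submodule. Suppose that every non-zero submodule
$F''\subset F'$ satisfies
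\begin{equation}\label{eq:sat}
 \sum_\alpha(k_\alpha-M)^+\,\rk(T_\alpha|F'')>\dim F''.
\end{equation}
Then $Z(\bk)\cap F'=0$.
\end{proposition}

\begin{proof}
Restricting all functionals, we may assume $F'=F$. Discard the types with
$k_\alpha\leq M$ and put $\bl:=\bk-M$. Each term of
$\sum_\alpha\dim(T_\alpha\cap\Sigma(\bl+j))$ is non-decreasing in $j$, and the
sum lies between $0$ and $M$. Hence there is $j\leq M$ for which Lemma
\ref{lem:stat} applies to $\bl+j$ and to all the $T_\alpha$ at once. The
intersections generate a submodule $E\subset\Sigma(\bl+j)$.

A general translate of any $T_\alpha$ meets $\Sigma(\bl+j)$ inside $E$, so that
their images in $F^*/E$ have zero intersection. Adding members one at a time, we
see that the members of $\bl$ have independent images in $F^*/E$. If $F''$ is
the annihilator of $E$, this gives
$\sum l_\alpha\rk(T_\alpha|F'')\leq\dim F''$. By \eqref{eq:sat} we get $F''=0$,
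and therefore $\Sigma(\bk)=F^*$.
\end{proof}

\section{Deformation of triple points}\label{sec:deform}

From now on $d\geq5$, and we identify $H_d$ with the space of forms of degree
$d$ in $n+1$ variables.

\subsection{Layers}

If $d\geq6$ we put $r:=0$. If $d=5$ we let $r$ be a large absolute constant,
fixed in Section \ref{sec:sub}, and take $n$ large compared with $r$. Divide the
variables into four groups $U,V,Y,Y'$ of sizes $p,q,r,r$, with
$p-q\in\{0,1\}$ and with the homogenizing variable in $U$. Put
$n':=p+q-1=n-2r$, and let $G$ be the product of the general linear groups of
these groups of variables.

\begin{definition}
The \emph{layer} $L(a,i,j)$ is the space of forms of degrees $d-a-i-j$, $a$,
$i$, $j$ in $U,V,Y,Y'$ respectively. Its \emph{height} is $i+j$, and its
\emph{weight} is
\[
 w:=10(a-a_0)-5+9i+j,\qquad a_0:=\lfloor(d-1)/2\rfloor.
\]
We denote by $F_-$ and $F_+$ the sums of the layers of negative and of positive
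weight.
\end{definition}

For $d\geq6$ all layers have height zero. No weight vanishes: this would require
$d=5$ and $\{i,j\}=\{0,5\}$, in which case $w=\pm20$. Thus $H_d=F_-\oplus F_+$.
The layers are pairwise non-isomorphic irreducible $G$-modules, so every
submodule is a sum of layers. For $d=5$, exchanging the degrees in $U$ and $V$,
and those in $Y$ and $Y'$, changes the sign of $w$.

We use local coordinates $(s,\eta,y)$ on $\PP^n$, where
\[
 U=(1,\eta'),\qquad V=s\,(1,\eta''),\qquad \eta=(\eta',\eta''),\qquad y=(Y,Y').
\]
There are $n'-1$ coordinates $\eta$, and a form is written
$g=\sum_{a,\nu}s^ay^\nu g_{a,\nu}(\eta)$. For $\beta=(\beta',\beta'')$ consider
the functional
\begin{equation}\label{eq:row}
 g\longmapsto\partial^\beta g_{a,\nu}(0).
\end{equation}
It is a non-zero multiple of a monomial coefficient if $|\beta''|\leq a$ and
$|\beta'|\leq d-a-|\nu|$, and it is zero otherwise. By Vandermonde's
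determinant, the jets of order $e$ at $(s,\eta)=(1,0)$ have rank
\begin{equation}\label{eq:jet}
 \sum_{|\beta|\leq e}\min\Bigl(e+1-|\beta|,\
 \#\{a\in A:|\beta''|\leq a\leq d-|\beta'|\}\Bigr)
\end{equation}
on $\bigoplus_{a\in A}L(a,0,0)$. The same formula, with $d-|\nu|$ in place of
$d$, applies to the coefficient of $y^\nu$.

A general triple point imposes $m$ conditions on each of $F_\pm$. Indeed, $F_-$
contains all layers $L(a,i,j)$ with $a+i+j\leq2$. By \eqref{eq:jet}, the
coefficient of $y^\nu$ can be given any jet of order $2-|\nu|$, and descending
induction on $|\nu|$ then produces any jet of order two of $g$. For $F_+$,
exchange $U$ and $V$.

\subsection{Limits}

For $\epsilon>0$, let $D_\epsilon$ multiply each layer by
$\epsilon^{\max(w,0)}$. Given $\xi\in\PP^n$ and $\sigma\in[0,1]$, let
$\xi_\epsilon$ be obtained from $\xi$ by multiplying the coordinates $V,Y,Y'$ by
$\epsilon^{-10\sigma},\epsilon^{-9\sigma},\epsilon^{-\sigma}$. Denote by $g_w$
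the component of weight $w$ of $g$. Then $D_\epsilon g$ has a triple point at
$\xi_\epsilon$ if and only if
\[
 \sum_w\epsilon^{\theta(w)}g_w,\qquad\theta(w):=\max(w,0)-\sigma w,
\]
has a triple point at $\xi$. These conditions on $g$ form an $m$-dimensional
subspace of $H_d^*$, whose limit as $\epsilon\to0$ we now compute. Since $G$
commutes with the scalings, translating $\xi$ translates the limit.

If $\sigma=0$ and $\xi$ is general, the limit requires the component of $g$ in
$F_-$ to have a triple point at $\xi$. If $\sigma=1$, the same holds with $F_+$.
We call these two limits \emph{whole}.

Now let $0<\sigma<1$, put $\lambda:=\sigma/(1-\sigma)$, and take for $\xi$ the
point $(s,\eta,y)=(1,0,0)$. Up to a positive factor, $\theta(w)$ equals $w$ for
$w>0$ and $\lambda|w|$ for $w<0$.

\begin{lemma}\label{lem:limit}
Let $e:=3-|\nu|-|\beta|\geq1$. Among the layers containing the terms
$s^ay^\nu g_{a,\nu}$, suppose that $\theta$ is strictly smaller on $e$ of them
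than on all the others. Then the limit contains the functional \eqref{eq:row}
for each of these $e$ values of $a$.
\end{lemma}

\begin{proof}
Let $\theta_a$ be the value of $\theta$ on the layer indexed by $a$, and put
$z_a:=\epsilon^{\theta_a}\partial^\beta g_{a,\nu}(0)$. The triple point requires
$\sum z_as^a$ to vanish to order $e$ at $s=1$, that is, $\sum_aa^lz_a=0$ for
$0\leq l<e$. By Vandermonde's determinant, each of the $e$ selected $z_a$ is then
a fixed linear combination of the unselected ones. Divide this equation by
$\epsilon^{\theta_a}$ and let $\epsilon\to0$.
\end{proof}

In height zero the weights are $\dots,-15,-5,5,15,\dots$. For $d=5$ they are
$10a-24$, $10a-16$, $10a-23$, $10a-15$, $10a-7$ when $(i,j)$ is $(0,1)$,
$(1,0)$, $(0,2)$, $(1,1)$, $(2,0)$. The following table lists, for each $(i,j)$,
the $3-i-j$ weights with smallest $\theta$, in order of increasing $\theta$.
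\[
\begin{array}{c|cccccc}
\lambda&(0,0)&(0,1)&(1,0)&(0,2)&(1,1)&(2,0)\\ \hline
5/4&5,\,-5,\,15&-4,\,6&4,\,-6&-3&5&3\\
5/2&5,\,-5,\,15&6,\,-4&4,\,14&7&5&3\\
7/2&5,\,15,\,-5&6,\,-4&4,\,14&7&5&3\\
9/2&5,\,15,\,-5&6,\,16&4,\,14&7&5&3
\end{array}
\]
By Lemma \ref{lem:limit}, the $l$-th layer of a list receives the functionals
\eqref{eq:row} with $|\beta|\leq3-|\nu|-l$. In each case its degrees in $U$ and
in $V$ are at least $3-|\nu|-l$, so none of these functionals vanishes. There
are $m$ of them, hence they span the limit.

We call these limits \emph{split}. Each is the direct sum of a \emph{major part}
in $F_+^*$ and a \emph{minor part} in $F_-^*$. For $d=5$ we use all $f:=4$ rows
of the table, and the minor parts have dimensions
\[
 s_1=(r+1)n'+\tfrac12r(r+3),\qquad s_2=n'+r,\qquad s_3=r+1,\qquad s_4=1.
\]
For $d\geq6$ we use only the $f:=2$ rows $\lambda=5/2$ and $\lambda=9/2$, with
\[
 s_1=n,\qquad s_2=1.
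\]
Replacing $\lambda$ by $1/\lambda$ changes the signs in the table and exchanges
$i$ with $j$. This gives $f$ further split limits, whose minor parts lie in
$F_+^*$ and have the same dimensions.

We shall use two features of the table. For $j\geq2$, the $j$-th minor part
involves only layers of height at most one. The last minor part is the
evaluation, at a point, of the component of weight $-5$ or $5$.

\subsection{Choice of multiplicities}

Fix $k$ with $|km-N|<m$. Put $s_0:=m$ and $M:=9m$. Let $R_j:=0$, with the
following exceptions:
\begin{itemize}
\item if $d=5$, then $R_1=R_2$ is the total dimension of the layers of height
at least two, which is $O(n^3)$ for fixed $r$;
\item if $d\geq9$, then $R_2:=M\binom{n+4}4$.
\end{itemize}
For $1\leq j\leq f$, let $c_j$ be the least integer such that
\begin{equation}\label{eq:cj}
 c_js_j>s_{j-1}M+m+R_j.
\end{equation}
Take $c_j$ general translates of the $j$-th split limit, in each of the two
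orientations. Add fewer than $m$ further translates of the split limit whose
minor part is a line in $F_+^*$, so that the number of conditions on $F_+$
becomes congruent to $\dim F_+$ modulo $m$. Let $S$ be the total number of split
limits. Add whole limits on $F_+$ until it carries exactly $\dim F_+$
conditions. Finally add whole limits on $F_-$ until there are $k$ limits in all.

Let $F$ be either half. It carries at most nine types: one whole limit, $f$
major parts and $f$ minor parts. Denote by $\bk^j$ the multiplicities obtained
by keeping the whole limits, the major parts, and the minor parts of indices at
most $j$. Then $\bigl||\bk^f|-\dim F\bigr|<m$, so that \eqref{eq:cj} gives
\begin{equation}\label{eq:room}
 |\bk^j|+s_jM<\dim F-R_{j+1},\qquad0\leq j<f.
\end{equation}
The number $k_F$ of whole limits on $F$ satisfies
\begin{equation}\label{eq:kF}
 |k_Fm-\dim F|\leq(S+1)m.
\end{equation}
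Below, $C$ and $c$ denote positive absolute constants, independent of $r$. From
\eqref{eq:cj} we have $S\leq Cn^3$ for $6\leq d\leq8$, and $S\leq Cn^6$ for
$d\geq9$. For $d=5$, the numbers $c_1,c_3$ are at most $Cn^3/r$, while
$c_2,c_4$ are $O(n^2)$ for fixed $r$. Hence, for $n$ large in terms of $r$,
\begin{equation}\label{eq:five}
 S\leq Cn^3/r,\qquad|\bk^0|\geq\dim F-Cn^4\qquad(d=5).
\end{equation}
The estimates of the next section show in particular that $k_F>M$, so the
construction is possible.

\section{On the submodules of the two halves}\label{sec:sub}

\begin{definition}
For $d\geq6$, the \emph{essential} layers of $F$ are the five layers with
smallest $|w|$, or all its layers if there are fewer. For $d=5$, they are its
layers of height at most one.
\end{definition}

\begin{proposition}\label{prop:ess}
If $r$ is suitably chosen and $n+d$ is large enough, then $Z(\bk^0)\cap F'=0$
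for every submodule $F'\subset F$ which omits an essential layer.
\end{proposition}

By Proposition \ref{prop:B}, it suffices to prove \eqref{eq:sat} for each
non-zero submodule $F''$ which omits an essential layer. We treat $F=F_-$; for
$F_+$ one exchanges $U$ with $V$ and $Y$ with $Y'$. Put
\[
 A:=\{a:L(a,0,0)\subset F''\},\qquad\rho:=\rk(T|F''),
\]
where $T$ is the whole limit. The layers of height zero have dimensions
\[
 h_a=\binom{d-a+p-1}{p-1}\binom{a+q-1}{q-1},\qquad
 \frac{h_{a+1}}{h_a}=\frac{(d-a)(a+q)}{(a+1)(d-a+p-1)}.
\]
As $n\to\infty$ we have $h_1/h_0\geq5-o(1)$ and $h_2/h_1\geq2-o(1)$, uniformly
in $d\geq5$. Together with \eqref{eq:jet}, this gives the following bounds up to
terms $o(1)$:
\begin{equation}\label{eq:cases}
\begin{array}{lll}
 \max A=0:&\rho/m\geq1/4,&\sum_{a\in A}h_a/\dim F\leq1/16;\\[2pt]
 \max A=1:&\rho/m\geq3/4,&\sum_{a\in A}h_a/\dim F\leq3/8;\\[2pt]
 \max A\geq2:&\rho/m\geq1.&
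\end{array}
\end{equation}

\subsection{Order at least six}

It is enough to argue along sequences with $n+d\to\infty$ in which $n$ is
constant or tends to infinity. Let $h:=\max_{0\leq a\leq d}h_a$. If $p=q$, the
sequence $(h_a)$ is symmetric and log-concave. Passing to $p=q+1$ multiplies it
by $(d-a+q)/q$. In both cases $h_{\lfloor d/2\rfloor}\geq h/2$. The ratios
$h_{a+1}/h_a$ lie between two absolute constants when $|a-d/2|\leq6$. Therefore
every essential layer has dimension at least $ch$.

Moreover $h\geq cn^{\min(d,9)}$, and $h\to\infty$ as $d\to\infty$ because
$p\geq2$. Hence $(S+M+1)m=o(h)$, and by \eqref{eq:kF}
\[
 (k_F-M)m\geq\dim F-o(h),\qquad\dim F''\leq\dim F-ch.
\]
We show that $(k_F-M)\rho>\dim F''$, which implies \eqref{eq:sat}.

If $A$ has three elements which are at least $2$, then $\rho=m$ by
\eqref{eq:jet}, and we are done. Otherwise $A$ has at most four elements, so
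$\dim F''\leq4h$. Since $p,q\geq n/2$, the terms of \eqref{eq:jet} with
$\beta''=0$ give $\rho\geq m/6$. This settles the case $\dim F\geq25h$. That
case includes the sequences with constant $n$, since then all layers with
$d/4\leq a\leq3d/4$ have dimension comparable to $h$.

There remains the case where $n\to\infty$ and $\dim F<25h$. Then
$\dim F''\leq(1-c/25)\dim F$, and each line of \eqref{eq:cases} yields the
required inequality.

\subsection{Order five}

Here $r$ is fixed and $n\to\infty$. We have $\dim F\sim n^5/240$, and
$h_0,h_1,h_2$ are asymptotically $1/16$, $5/16$ and $10/16$ of $\dim F$. By
\eqref{eq:kF} and \eqref{eq:five},
\[
 (k_F-M)m\geq(1-C/r)\dim F.
\]
Also $k_Fm\leq|\bk^f|$, so that $k_F\leq(1+o(1))n^3/120$.

If $A$ is a non-empty proper subset of $\{0,1,2\}$, then
$\dim F''\leq(15/16+o(1))\dim F$. For large $r$, \eqref{eq:cases} gives
$(k_F-M)\rho>\dim F''$.

Suppose that $A$ is empty. If $F''$ contains a layer of height one or two, this
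layer has degree at least two in $U$ or in $V$. Then $\rho\geq cn^2$, whereas
$\dim F''=O(n^4)$. If it contains no such layer, then $\rho\geq1$ and
$\dim F''=O(n^2)$. In both cases $(k_F-M)\rho>\dim F''$.

Finally let $A=\{0,1,2\}$, so that $F''$ omits a layer of height one. This time
we need all the types of $\bk^0$. By \eqref{eq:five},
\[
 \sum_\alpha(k^0_\alpha-M)^+m_\alpha\geq|\bk^0|-M^2\geq\dim F-Cn^4.
\]
If \eqref{eq:sat} failed, we would thus have
\begin{equation}\label{eq:loss}
 \dim(F/F'')\leq\sum_\alpha k^0_\alpha\bigl(m_\alpha-\rk(T_\alpha|F'')\bigr)+Cn^4.
\end{equation}
We estimate the losses of rank on the right. A major part can lose only
functionals \eqref{eq:row} with $\nu\neq0$, and there are at most $3rn$ of them.
So the major parts contribute at most $3rnS\leq Cn^4$.

For the whole limit we use the decomposition
\[
 m=\binom{n'+2}2+2r(n'+1)+r(2r+1)
\]
according to the number of derivatives in $y$. The first term is retained,
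because $A=\{0,1,2\}$. If $L(1,1,0)\subset F''$, then \eqref{eq:jet} provides
$rn'$ further independent conditions, each with one derivative in $Y$. The same
holds for $L(1,0,1)$ and $Y'$. Let $e\in\{0,1,2\}$ be the number of these two
layers omitted by $F''$. Then $m-\rho\leq ern+O(1)$, and \eqref{eq:loss} becomes
\[
 \dim(F/F'')\leq\frac{ern^4}{120}+Cn^4.
\]
On the other hand, these two layers lie in $F$ and each has dimension
$\sim rn^4/96$. Every layer of height one has dimension at least
$(1-o(1))rn^4/384$. Since $1/96-1/120=1/480$, we obtain for every value of $e$
\[
 (1-o(1))\,\frac{rn^4}{480}\leq Cn^4.
\]
This is false once $r$ is a large enough absolute constant. We fix such an $r$,
and Proposition \ref{prop:ess} is proved. \qed

\section{The dimension of the secant varieties}\label{sec:rank}

We assume from now on that $n+d$ is large enough for Proposition
\ref{prop:ess}. The minor parts are added in order of decreasing dimension.

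\begin{lemma}\label{lem:free}
On each half $F$, the multiplicities $\bk^j$ are free for $0\leq j<f$.
\end{lemma}

\begin{proof}
Let $T$ be a whole limit or a major part if $j=0$, and the $j$-th minor part
otherwise. Then $\dim T\leq s_j$. Suppose that
\begin{equation}\label{eq:full}
 \text{$T$ has rank $\dim T$ on the sum of the essential layers.}
\end{equation}
We claim that a general translate of $T$ has zero intersection with
$\Sigma(\bk^j)$. Otherwise Proposition \ref{prop:A} gives a submodule $F'$
containing $Z(\bk^j+s_j)$ on which $T$ loses rank. By \eqref{eq:full}, $F'$
omits an essential layer. By \eqref{eq:room}, $Z(\bk^j+s_j)\neq0$. Since this
space lies in $Z(\bk^0)$, we contradict Proposition \ref{prop:ess}.

If $d\geq6$, all types satisfy \eqref{eq:full}, by the table and by
\eqref{eq:jet}. Adding members one at a time then proves the lemma. If $d=5$,
the minor parts of indices $2$ and $3$ satisfy \eqref{eq:full}, so it remains to
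prove that $\bk^1$ is free.

Let $F^\circ\subset F$ be the sum of the essential layers. We have
$\dim F^\circ\geq\dim F-R_{j+1}$ for $j=0,1$. By \eqref{eq:room}, the argument
above applies to $F^\circ$ and to the restrictions of the types. Thus the members
of $\bk^1$ have independent restrictions to $F^\circ$. It is now enough to show
that their subspaces of functionals vanishing on $F^\circ$ are independent.

These subspaces are spanned by the conditions with two derivatives in $y$.
Restrict them to the layers of height two, and write a form there as
$\sum_{|\nu|=2}y^\nu g_\nu$. For each $\nu$, a member imposes at most one
condition on the cubic $g_\nu$. This condition evaluates $g_\nu$, or one of its
bihomogeneous components, at a general point. As the point varies, such
evaluations span a space of dimension at least $\binom{q+2}3\sim n^3/48$. There
are at most $k\sim n^3/60$ members. Hence each evaluation lies outside the span
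of the preceding ones, as required.
\end{proof}

\begin{proposition}\label{prop:rank}
On each half $F$ we have $\dim\Sigma(\bk^f)=\min(|\bk^f|,\dim F)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:free}, $\bk^{f-1}$ is free. Let $L$ be the layer of $F$ of
height zero and weight $\pm5$. It is essential, so the projection
$Z(\bk^{f-1})\to L$ is injective by Proposition \ref{prop:ess}. The remaining
members evaluate the component in $L$ at general points. Each of them therefore
lowers the dimension of the space of common zeros by one, until this space is
zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:triple} and \ref{thm:dim}]
It suffices to treat $k=\lfloor N/m\rfloor$ and $k=\lceil N/m\rceil$. The $k$
limits are parametrized by the irreducible variety $G^k$, and Proposition
\ref{prop:rank} holds for both halves on a non-empty open subset. Each limit is
the direct sum of its parts in $F_+^*$ and $F_-^*$. Their total rank is therefore
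\[
 \dim F_++\min(km-\dim F_+,\dim F_-)=\min(km,N).
\]
By semicontinuity the rank is at least as large for small $\epsilon>0$. As
$D_\epsilon$ is invertible, this is the number of conditions imposed by the $k$
triple points $\xi_\epsilon$. This proves Theorem \ref{thm:triple}, and Theorem
\ref{thm:dim} follows by Proposition \ref{prop:tangent}.
\end{proof}

\section{Connection with identifiability}\label{sec:id}

A variety is \emph{$k$-identifiable} if a general point of its $k$-th secant
variety lies in the span of a unique set of $k$ of its points. For $X$ this gives
the conclusion of Theorem \ref{thm:id}. We use two published criteria. Both
concern an irreducible variety $X$ of dimension $m-1$ which spans $\PP^{N-1}$.
\begin{itemize}
\item Suppose that the Gauss map of $X$ is generically finite, that
$(k+1)m\leq N$, and that $\dim\Sec_{k+1}X=(k+1)m-1$. Then $X$ is
$k$-identifiable (Massarenti and Mella \cite{MM}).
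\item Suppose that $km<N$, and that a general hyperplane tangent to $X$ at $k$
general points cuts out a hypersurface with isolated singularities at these
points. Then $X$ is $k$-identifiable (Chiantini and Ciliberto
\cite{CC02,CC06}).
\end{itemize}

\begin{lemma}\label{lem:node}
Let $d\geq9$ and $0<N-km<m$. There are $\xi_1,\dots,\xi_k\in\C^n$ whose triple
points impose independent conditions, and $g\in H_d$ having these triple points,
such that $B_{\delta_{\xi_1},g}$ is non-degenerate.
\end{lemma}

\begin{proof}
We work on $F=F_-$, with $f=2$. Let $T\subset F^*$ be the space of derivatives
of order at most four at a general point $\xi_1$. Since $a_0\geq4$ and
$d-a_0\geq4$, formula \eqref{eq:jet} shows that $T$ has rank $\binom{n+4}4$ on
the essential layers. By \eqref{eq:room} and the choice of $R_2$,
\[
 |\bk^1|+M\dim T<\dim F.
\]
The first paragraph of the proof of Lemma \ref{lem:free} therefore gives
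$T\cap\Sigma(\bk^1)=0$.

Replace one whole limit in $\bk^1$ by the triple point at $\xi_1$. The result is
again a general configuration. Let $Z$ be its space of common zeros. By what
precedes, the third and fourth derivatives at $\xi_1$ of an element of $Z$ can
be prescribed freely. By Lemma \ref{lem:hess}, the form $B_{\delta_{\xi_1},g}$
is non-degenerate for general $g\in Z$.

Put $e:=\dim Z=c_2+N-km>c_2$. The space $Z$ embeds in $L(a_0,0,0)$, and so
defines a linear system on $\PP^{p-1}\times\PP^{q-1}$. The image of the
associated rational map is irreducible and spans $\PP^{e-1}$. A general
hyperplane section of such a variety spans the hyperplane. Hence the map sending
$e-1$ points to the member of $\PP(Z)$ which vanishes at them is dominant. After
imposing the $c_2\leq e-1$ general evaluations of $\bk^2$, we thus still have an
element $g_0\in F_-$ for which $B_{\delta_{\xi_1},g_0}$ is non-degenerate.

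The form $g_0$ satisfies all the limit conditions, and these have rank $km$ by
Proposition \ref{prop:rank}. Hence there are solutions $g_\epsilon\to g_0$ of the
conditions at $\epsilon>0$. Then $D_\epsilon g_\epsilon\to g_0$ as well. The
point $\xi_1$ does not move, since it has $\sigma=0$. We take
$g:=D_\epsilon g_\epsilon$ with $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
If $(k+1)m\leq N$, the first criterion applies, by Theorem \ref{thm:dim} and
Lemma \ref{lem:hess}.

Otherwise $d\geq9$ and $0<N-km<m$. Consider the open subset of $\CN^k$ on which
the spaces $\gamma_i\star J$ are independent. Over it, the intersections
\[
 H_d\cap W_{\gamma_1}(\mathfrak m^3)\cap\dots\cap W_{\gamma_k}(\mathfrak m^3)
\]
form a vector bundle, whose total space is irreducible. Non-degeneracy of
$B_{\gamma_1,g}$ is an open condition on this total space, and it holds somewhere
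by Lemma \ref{lem:node}. By symmetry, all the $B_{\gamma_i,g}$ are non-degenerate
at a general point. The hyperplane section defined by $g$ then has isolated
singularities at $\gamma_1,\dots,\gamma_k$, and the second criterion applies.
\end{proof}

\end{document}
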